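\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\stone}{\mathbf{Stone}}
\newcommand{\sol}{\mathbf{Sol}}
\newcommand{\pyk}{\mathbf{Pyk}}
\newcommand{\VD}{\mathbf{VD}}
\newcommand{\sh}{\mathbf{a}}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{quotthm}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Generic Points, Pyknotic Sets and the Solovay Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
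\maketitle

\begin{abstract}
We give a short proof of the theorem of Bannister and Basak that sheaves on
extremally disconnected spaces and open maps cover the $\kappa$-pyknotic sets,
and that their double negation subtopos consists of the definable sets of the
Solovay model. The proof realises the site inside the Solovay model, by sending
each space to its set of generic points.
\end{abstract}

\section*{Foreword}

The theorem treated here compares a category of sheaves with a model of set
theory, so any proof of it must translate between sheaves and forcing. Our aim
is to make that translation once, and to argue from then on with sets, functions
and elements.

The reader will need basic sheaf theory, as in Mac Lane--Moerdijk \cite{MM}, and
basic forcing, as in Jech \cite{jech}. The classical theorems on which we rely
are stated as Facts. No result of \cite{BB} is assumed.

\section{Introduction}

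Let $\kappa$ be inaccessible. The topos $\pyk$ of $\kappa$-pyknotic sets, due to
Barwick--Haine \cite{pyk} and Clausen--Scholze \cite{condensed}, consists of the
sheaves on extremally disconnected compact Hausdorff spaces of size less than
$\kappa$. Such spaces are dual to complete Boolean algebras, and
Bergfalk--Lambie-Hanson--\v{S}aroch \cite{BLS} showed that the sheaf attached to
a locally compact Hausdorff space organises the forcing names for its points.

Bannister and Basak \cite{BB} found one model that accommodates all of these
forcings. They keep only the open maps between the spaces, obtaining a site
$\sol$ with finite covers and a site $\sol_{\neg\neg}$ with dense covers. They
compare these with the category $\VD$ of sets in the Solovay model $V(\R)$ that
are definable from ground model parameters. Their main result is the following.

\begin{quotthm}[{Bannister--Basak \cite[Theorems 3.1 and 3.10, Remark 3.9]{BB}}]
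\leavevmode
\begin{itemize}
\item Restriction to open maps is the inverse image part of a terminally
connected localic surjection $Sh(\sol) \to \pyk$.
\item The double negation subtopos of $Sh(\sol)$ is $Sh(\sol_{\neg\neg})$.
\item $Sh(\sol_{\neg\neg})$ is equivalent to $\VD$.
\end{itemize}
In particular, there is a geometric morphism $\VD \to \pyk$.
\end{quotthm}

Most of the difficulty lies in the equivalence. The proof in \cite{BB}, the only
earlier one we know, builds a functor $\Phi$ from sheaves to names and shows in
turn that it is well defined, faithful, full and essentially surjective. Each
step needs its own forcing argument. Between them, these use maximal antichains
in the collapse algebra, amalgamation of its small subalgebras, extension of
isomorphisms between such subalgebras, and a sheaf made of names and formulae.

We begin instead by finding the site inside the model. Let $\Gen(S)$ be the set
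of $V$-generic filters on the clopen algebra of $S$. Solovay's argument shows
that every definable subset of $\Gen(S)$ is given by a clopen subset of $S$. It
follows in a few lines that the definable maps $\Gen(T) \to \Gen(S)$ are the
open maps $T \to S$, and that every object $X$ of $\VD$ is covered by definable
maps $\Gen(S) \to X$, which we call \emph{charts}. The sheaf corresponding to
$X$ is then just its sheaf of charts. The main saving comes from noticing that
\emph{the overlap of two charts is a definable set, and so has charts of its
own}. This replaces all of the constructions listed above.

Several ingredients are borrowed. The functor $\Phi$ is that of \cite{BB}, where
Lemma \ref{dictionary}(b) is also stated, and Lemma \ref{dictionary}(a) is a
variant of the folklore correspondence between complete homomorphisms and names
for generic filters. Lemma \ref{solovay} is in substance Solovay's
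\cite{solovay}. Recovering a category from a generating subcategory is the
method of Giraud's theorem \cite[Appendix]{MM}, and the description by
definability of topoi representing models of set theory goes back to
Blass--Scedrov \cite{BS}; we invoke neither result. For the first clause of the
theorem we keep the outline of \cite{BB}, but the short Lemma \ref{pullback}
takes the place of the theory of quasi-open maps, and no Kan extension has to be
computed.

Section \ref{prelims} fixes the definitions. The first two clauses are proved in
section \ref{cover_section} and the third in section \ref{equiv_section}.

\section{Preliminaries} \label{prelims}

\begin{defn}[conventions]
\leavevmode
\begin{itemize}
\item The ground model $V$ satisfies ZFC, and $\kappa$ is inaccessible in $V$.
All sites, covers, presheaves and matching families are taken in $V$.
\item A \textbf{space} is an extremally disconnected compact Hausdorff space in
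$V_\kappa$, possibly empty. Thus closures of open sets are open. Maps between
spaces are continuous, and $\B(S)$ is the algebra of clopen subsets of $S$.
\item If $F$ is a presheaf, $s \in F(S)$ and $f \colon T \to S$, we write $sf$
for $F(f)(s)$. Sheafification is written $\sh$.
\item A geometric morphism with inverse image $i^*$ is a \textbf{surjection} if
$i^*$ is faithful, \textbf{localic} if every object is a subquotient of some
$i^*F$, and \textbf{terminally connected} if $i^*$ has a left adjoint preserving
the terminal object.
\end{itemize}
\end{defn}

\subsection{Stone Duality and Gleason Covers}

Stone duality matches spaces with complete Boolean algebras of size less than
$\kappa$, and open maps $f$ with complete homomorphisms $f^{-1}$. (Suprema are
closures of unions, and preimage along an open map commutes with closure.
Conversely, if $f^{-1}$ is complete, the image of a clopen set has a least
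clopen superset and, being closed, is equal to it.)

\begin{fact}[Gleason \cite{gleason}] \label{gleason}
Every space is projective: maps out of it lift along surjections of compact
Hausdorff spaces. Every compact Hausdorff $Q$ of size less than $\kappa$ admits
a surjection $\pi \colon P \to Q$ from a space which is \textbf{irreducible},
meaning that no proper closed subset of $P$ maps onto $Q$.
\end{fact}

Here $P$ is dual to the regular open algebra of $Q$, so that
$|P| \leq 2^{2^{|Q|}} < \kappa$.

\begin{lemma} \label{pullback}
Let $f_1 \colon T_1 \to S$ and $f_2 \colon T_2 \to S$ be open maps of spaces.
There are a space $P$ and open maps $p_j \colon P \to T_j$ such that
$(p_1, p_2)$ maps $P$ onto $Q = T_1 \times_S T_2$.
\end{lemma}
\begin{proof}
The projections $q_j \colon Q \to T_j$ are open: for instance, $q_1$ sends
$Q \cap (U_1 \times U_2)$ to $U_1 \cap f_1^{-1}f_2[U_2]$. Take
$\pi \colon P \to Q$ irreducible and put $p_j = q_j\pi$. For clopen
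$U \subseteq P$, let $W = Q \setminus \pi[P \setminus U]$, an open set contained
in $\pi[U]$. The closed set $\pi^{-1}\overline{W} \cup (P \setminus U)$ maps
onto $Q$, so it is all of $P$, and $\pi[U] = \overline{W}$. By compactness
$p_j[U] = \overline{q_j[W]}$. This is the closure of an open set, hence open.
\end{proof}

\subsection{Three Sites}

\begin{defn}[$\stone$, $\sol$, $\sol_{\neg\neg}$]
The objects of each site are the spaces.
\begin{itemize}
\item $\stone$ has all continuous maps, with finite jointly surjective families
as covers. We put $\pyk = Sh(\stone)$.
\item $\sol$ has the open maps, with finite jointly surjective families as
covers.
\item $\sol_{\neg\neg}$ has the open maps, with the \textbf{dense covers}:
arbitrary families whose images have dense union.
\end{itemize}
\end{defn}

Covers clearly compose. They are also stable in both sites of open maps. Indeed,
in Lemma \ref{pullback} the image of $p_2$ is $f_2^{-1}f_1[T_1]$, and open maps
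pull dense sets back to dense sets. So as $f_1$ runs through a cover of $S$, the
maps $p_2$ form a cover of $T_2$ of the same kind, with $f_2p_2 = f_1p_1$.

\begin{fact}[{\cite[Theorem VII.10.5]{MM}}] \label{lifting}
Let $i \colon \mathbf{D} \to \mathbf{C}$ be a functor between sites such that,
for each object $S$ of $\mathbf{D}$, every covering sieve on $i(S)$ contains the
image of a cover of $S$. Then $F \mapsto \sh(F \circ i)$ is the inverse image
part of a geometric morphism $Sh(\mathbf{D}) \to Sh(\mathbf{C})$.
\end{fact}

\subsection{Definability in the Collapse}

Let $\K = Coll(\omega, {<}\kappa)$ be the L\'evy collapse, and let $G$ be
$V$-generic for it. As usual, talk of $V[G]$ abbreviates talk of what is forced.

\begin{fact}[{L\'evy, Solovay \cite{solovay}; see \cite[Chapter 26]{jech}}]
\label{levy}
\leavevmode
\begin{itemize}
\item[(a)] Over any ground model, $\K$ is weakly homogeneous, so the trivial
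condition decides every statement with parameters in that model.
\item[(b)] Every member of $V_\kappa$ is countable in $V[G]$, and every real of
$V[G]$ lies in $V[G \cap Coll(\omega, {<}\alpha)]$ for some $\alpha < \kappa$.
\item[(c)] If $x \in V[G]$ is a countable set of ordinals, then $V[G]$ is a
$\K$-generic extension of $V[x]$.
\end{itemize}
\end{fact}

\begin{defn}[$V(\R)$, $\VD$]
The \textbf{Solovay model} is $V(\R) = \bigcup_\alpha L(V_\alpha \cup \R)$,
where $\R$ is the set of reals of $V[G]$. A set is \textbf{definable} if it is
definable in $V[G]$ from a parameter in $V$. A $\K$-name is definable if some
one formula and parameter are forced to define it. The objects of $\VD$ are the
definable names for members of $V(\R)$, and its morphisms are the definable
names for functions, up to forced equality.
\end{defn}

By induction on the constructible hierarchy, every member of $V(\R)$ can be
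defined in $V[G]$ from a real and a member of $V$.

Definability is handled in the same way as ordinal definability. Let
$D(\gamma, \psi, a)$ be the set defined in $V[G]_\gamma$ by the formula $\psi$
with parameter $a$, or $\varnothing$ if there is none. By reflection, the
definable sets are exactly the sets $D(c)$ for \emph{codes} $c \in V$. Fact
\ref{levy}(a) now has three consequences, which allow us to dispense with names.
\begin{itemize}
\item[(D1)] Whatever holds in $V[G]$ of sets $D(c_1), \dots, D(c_n)$ is forced
to hold. So we may regard $\VD$, which is a category in $V$, as the category of
definable members of $V(\R)$ and definable functions.
\item[(D2)] A definable subset of a member of $V$ belongs to $V$.
\item[(D3)] A family of morphisms of $\VD$ that belongs to $V$ gives a definable
family of functions, since we can choose in $V$ a code for each member.
\end{itemize}

\section{A Shorter Bridge}

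We first pass from $\pyk$ to $Sh(\sol_{\neg\neg})$, which involves no forcing,
and then identify the latter with $\VD$.

\subsection{From $\pyk$ to $Sh(\sol_{\neg\neg})$} \label{cover_section}

Let $i \colon \sol \to \stone$ be the inclusion, and put $i^*F = F \circ i$.

\begin{theorem} \label{cover_thm}
The functor $i^*$ is the inverse image part of a terminally connected localic
surjection $Sh(\sol) \to \pyk$.
\end{theorem}
\begin{proof}
\emph{$i^*$ preserves sheaves.} Let $F \in \pyk$, let $\{f_j \colon T_j \to S\}$
be a cover in $\sol$, and let the sections $s_j \in F(T_j)$ match in $\sol$.
Suppose that $a$, $b$ are continuous maps of spaces with $f_ja = f_lb$. Take
$p_1, p_2$ from Lemma \ref{pullback} for $f_j, f_l$. By projectivity
$(a, b) = (p_1c, p_2c)$ for some continuous $c$, and so
\[
s_ja = s_jp_1c = s_lp_2c = s_lb.
\]
Thus the $s_j$ match in $\stone$, and they glue uniquely.

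\emph{$i^*$ is an inverse image.} If $\{f_j \colon T_j \to S\}$ is a cover in
$\stone$, then $\coprod_j T_j \to S$ has a section $\sigma$. The inclusions of
the clopen sets $\sigma^{-1}T_j$ cover $S$ in $\sol$ and factor through the
$f_j$. So Fact \ref{lifting} applies. The morphism is a surjection because $i$
is the identity on objects.

\emph{It is terminally connected.} The functor $i_! = \sh \circ Lan_i$ is left
adjoint to $i^*$. The one-point space $*$ is terminal in both sites, so
$\pyk(i_!1, F) \cong F(*) \cong \pyk(1, F)$ naturally in $F$. Hence
$i_!1 \cong 1$.

\emph{It is localic.} The presheaf $\sol(-, S)$ is contained in the sheaf
$i^*\underline{S}$, where $\underline{S} = \stone(-, S)$, and therefore so is
its sheafification. Every sheaf on $\sol$ is a quotient of a coproduct
$\coprod_j \sh\,\sol(-, S_j)$, and this embeds in
$\coprod_j i^*\underline{S_j} \cong i^*\coprod_j \underline{S_j}$.
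\end{proof}

\begin{lemma} \label{negneg}
$Sh(\sol_{\neg\neg})$ is the double negation subtopos of $Sh(\sol)$.
\end{lemma}
\begin{proof}
It is a subtopos because finite covers are dense, so it suffices to compare the
two closure operators. Let $A \subseteq F$ in $Sh(\sol)$, let $s \in F(S)$, and
let $R$ be the sieve $\{f \mid sf \in A\}$. We must show that $s \in \neg\neg A$
iff $R$ is a dense cover.

Only the empty space has an empty cover, so a section lies in $\neg A$ iff none
of its restrictions to nonempty spaces lies in $A$ \cite[Section III.8]{MM}.
Hence $s \in \neg\neg A$ iff for each open $f \colon T \to S$ with
$T \neq \varnothing$, the sieve $R$ contains a composite $fe$ of open maps with
nonempty domain. Dense covers have this property by stability. Conversely, the
property implies density, as we see by letting $f$ range over clopen inclusions.
\end{proof}

\subsection{From $Sh(\sol_{\neg\neg})$ to $\VD$} \label{equiv_section}

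\begin{theorem} \label{equiv_thm}
The categories $Sh(\sol_{\neg\neg})$ and $\VD$ are equivalent.
\end{theorem}

\begin{defn}[generic points, charts]
A \textbf{generic point} of a space $S$ is a $V$-generic ultrafilter
$g \in V[G]$ on $\B(S)$. We write $\Gen(S)$ for the set of these, and
$N_U = \{g \in \Gen(S) \mid U \in g\}$ for $U \in \B(S)$. A \textbf{chart} of a
definable set $X$ is a definable function $\Gen(S) \to X$.
\end{defn}

Genericity says precisely that $U \mapsto N_U$ turns suprema of families in $V$
into unions. Generic points are hereditarily countable, hence coded by reals, so
$\Gen(S)$ is an object of $\VD$. An open map $f \colon T \to S$ acts on generic
points by $f(h) = \{U \mid f^{-1}U \in h\}$, so that
$f^{-1}N_U = N_{f^{-1}U}$. This makes $\Gen$ a functor $\sol \to \VD$.

The next lemma is the one forcing argument of the proof.

\begin{lemma}[after Solovay] \label{solovay}
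The map $U \mapsto N_U$ is an isomorphism from $\B(S)$ onto the algebra of
definable subsets of $\Gen(S)$.
\end{lemma}
\begin{proof}
The dense subsets of $\B(S)$ lying in $V$ form a countable set in $V[G]$. So
every nonempty $U$ belongs to a generic point, and the homomorphism is
injective. Now let $D(c) \subseteq \Gen(S)$. Using an enumeration of $\B(S)$ in
$V$, we may view any $g \in \Gen(S)$ as a countable set of ordinals. By Fact
\ref{levy}(c) and (a),
\[
g \in D(c) \iff V[g] \models
\text{``$\K$ forces $\check{g} \in D(\check{c})$''}.
\]
Let $U \in \B(S)$ be the Boolean value of the quoted statement about the generic
filter. The right side holds iff $U \in g$, so $D(c) = N_U$.
\end{proof}

\begin{lemma} \label{dictionary}
\leavevmode
\begin{itemize}
\item[(a)] Every definable $u \colon \Gen(T) \to \Gen(S)$ is induced by a unique
open map $T \to S$.
\item[(b)] A family $\{f_j \colon T_j \to S\} \in V$ of open maps is a dense
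cover iff it is jointly surjective on generic points.
\item[(c)] Every element $x$ of a definable set $X \subseteq V(\R)$ lies in the
image of a chart of $X$.
\end{itemize}
\end{lemma}
\begin{proof}
Each part is an application of Lemma \ref{solovay}.

(a) Define $\varphi \colon \B(S) \to \B(T)$ by $N_{\varphi(U)} = u^{-1}N_U$. It
belongs to $V$ by (D2), and it is a complete homomorphism because $u^{-1}$
preserves complements and unions. An open map induces $u$ iff it is dual to
$\varphi$.

(b) The generic points missed by the family form a definable set. So some
generic point is missed iff all of $N_U$ is missed for some nonempty clopen $U$.
Since $f_j^{-1}N_U = N_{f_j^{-1}U}$, the set $N_U$ is missed iff every
$f_j^{-1}U$ is empty.

(c) Write $x = H(r)$, where $r$ is a real and $H$ is a definable function on
$\R$. By Fact \ref{levy}(b), $r = \tau^g$ for some space $S$, some
$g \in \Gen(S)$ and some $\B(S)$-name $\tau$ for a real. Then $u(h) = H(\tau^h)$
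is a definable function on $\Gen(S)$ with $u(g) = x$. We have $u^{-1}X = N_U$
for some $U$, and the inclusion $U \hookrightarrow S$ identifies $\Gen(U)$ with
$N_U$. The restriction of $u$ to this set is the required chart.
\end{proof}

In view of (a), we no longer distinguish between open maps and definable maps of
generic points. A \textbf{pointed space} is a pair $(S, g)$ with
$g \in \Gen(S)$, and an \textbf{arrow} $(T, h) \to (S, g)$ is an open map
sending $h$ to $g$.

\begin{lemma}[overlaps] \label{overlap}
Let $u \colon \Gen(S) \to X$ and $v \colon \Gen(T) \to X$ be charts with
$u(g) = v(h)$. Then there are arrows $p \colon (P, k) \to (S, g)$ and
$q \colon (P, k) \to (T, h)$ with $up = vq$. Moreover, the category of pointed
spaces is cofiltered.
\end{lemma}
\begin{proof}
The definable set $\{(g', h') \mid u(g') = v(h')\}$ has a chart sending some $k$
to $(g, h)$. Let $p$ and $q$ be its two coordinates.

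Taking $X$ to be a singleton gives a cone over any two pointed spaces. Parallel
arrows $f, f'$ out of $(S, g)$ are equalised by any chart of
$\{g' \mid f(g') = f'(g')\}$ whose image contains $g$. Finally, the category is
nonempty, as $*$ has a generic point.
\end{proof}

We can now write down both directions of the equivalence. For an object $X$ of
$\VD$ and a presheaf $F$ on $\sol$, put
\[
(\Psi X)(S) = \VD(\Gen(S), X), \qquad \Phi F = \colim_{(S, g)} F(S).
\]
Thus $\Psi X \in V$ is the presheaf of charts of $X$. The colimit is taken in
$V[G]$ over all pointed spaces. Its elements are the \textbf{germs} $s_g$, for
$s \in F(S)$ and $g \in \Gen(S)$, subject to the relations $(sf)_h = s_{f(h)}$.
The set $\Phi F$ is definable from $F$, and it is computed correctly in
$L(V_\alpha \cup \R)$ for large $\alpha$, since that model has all the generic
points. So $\Phi$ is a functor into $\VD$. As the colimit is filtered, for
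$s, t \in F(S)$ we have
\begin{equation} \label{germs}
s_g = t_g \iff sf = tf \text{ for some arrow } f \colon (T, h) \to (S, g).
\end{equation}

There are natural maps
\[
\varepsilon \colon \Phi\Psi X \to X, \quad \varepsilon(u_g) = u(g),
\qquad\qquad
\eta \colon F \to \Psi\Phi F, \quad \eta(s)(g) = s_g.
\]
The first respects the relations between germs and is definable by (D3). The
second is a map of presheaves by those same relations.

\begin{lemma} \label{sheaf}
$\Psi X$ is a sheaf on $\sol_{\neg\neg}$.
\end{lemma}
\begin{proof}
Let the charts $u_j$ be a matching family for a dense cover
$\{f_j \colon T_j \to S\}$. If $f_j(g) = f_l(h)$, then Lemma \ref{overlap} gives
$p$, $q$, $k$ with $f_jp = f_lq$, $p(k) = g$ and $q(k) = h$. Matching gives
$u_jp = u_lq$, whence $u_j(g) = u_l(h)$. By Lemma \ref{dictionary}(b), there is
therefore exactly one function $u \colon \Gen(S) \to X$ with $uf_j = u_j$ for
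all $j$. It is definable by (D3).
\end{proof}

\begin{lemma} \label{counit}
$\varepsilon$ is a bijection, and hence an isomorphism in $\VD$.
\end{lemma}
\begin{proof}
It is onto by Lemma \ref{dictionary}(c). If $u(g) = v(h)$, then Lemma
\ref{overlap} gives $u_g = (up)_k = (vq)_k = v_h$.
\end{proof}

\begin{lemma} \label{unit}
$\eta$ is locally injective and locally surjective for the dense covers.
\end{lemma}
\begin{proof}
Suppose that $s, t \in F(S)$ and $\eta(s) = \eta(t)$. By \eqref{germs}, the
sieve $\{f \mid sf = tf\}$ reaches every generic point of $S$. So it is a dense
cover by Lemma \ref{dictionary}(b).

Now let $u \colon \Gen(S) \to \Phi F$ be a chart. For $g \in \Gen(S)$, the value
$u(g)$ is some germ $t_h = \eta(t)(h)$. Lemma \ref{overlap} gives an arrow $p$
into $(S, g)$ and an open map $q$ with $up = \eta(t)q = \eta(tq)$. So the sieve
$\{p \mid up \text{ is in the image of } \eta\}$, which belongs to $V$, reaches
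every generic point of $S$. It too is a dense cover.
\end{proof}

A map of sheaves that is locally injective and locally surjective is an
isomorphism. Hence $\Phi$ and $\Psi$ are mutually inverse equivalences between
$Sh(\sol_{\neg\neg})$ and $\VD$. This proves Theorem \ref{equiv_thm}, which
together with Theorem \ref{cover_thm} and Lemma \ref{negneg} gives the theorem
of the introduction.

\begin{remark}
The geometric morphism $\VD \to \pyk$ so obtained has inverse image
$\Lambda = \Phi \circ \sh \circ i^*$. It is the same morphism as in \cite{BB},
since the quotient used there to define $\Phi$ is the usual presentation of our
filtered colimit. For any presheaf $F$, Lemmas \ref{sheaf} and \ref{unit} give
$\sh F \cong \Psi\Phi F$, and then Lemma \ref{counit} gives
$\Phi\sh F \cong \Phi F$. So $\Lambda F$ is simply the set of germs of $F$ at
generic points.
\end{remark}

\section{Concluding Remarks}

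As the functor $\Lambda$ is unchanged, so are its applications in \cite{BB} to
$Ext$ groups, and we have not revisited them. For proofs of the condensed
Whitehead theorem that do not use $\Lambda$, see \cite{BLS, UW}.

Charts can also be used to compute values of $\Lambda$. For a space $S$, let
$\Ult(S)$ be the set of all ultrafilters on $\B(S)$ in $V[G]$. The proof of
Lemma \ref{dictionary}(a), with completeness omitted, identifies the charts
$\Gen(T) \to \Ult(S)$ with the continuous maps $T \to S$. Hence
$i^*\underline{S} \cong \Psi\Ult(S)$, which recovers the formula
$\Lambda\underline{S} \cong \Ult(S)$ of \cite{BB}. In this picture, the open
maps are exactly the continuous maps that send generic points to generic points.

By Lemma \ref{dictionary}(b), generic points cannot tell a finite cover from a
dense one, so the method as it stands sees only the double negation subtopos.
This suggests a version of the question in \cite{BB} about an intuitionistic
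Solovay model.

\begin{quest}
Can $Sh(\sol)$ itself be described by charts, after equipping definable sets
with some further structure?
\end{quest}

\end{document}
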